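# Flattening bounded cocycles: a short proof of Monod's vanishing theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monod proved that the bounded cohomology of every wreath product $G\wr\mathbb Z$, and of Thompson's group $F$, vanishes in positive degrees for all separable dual coefficients. We prove this directly from the definition. We average a cocycle over finite products of commuting conjugates, and Bessel's inequality shows that a limit of these averages is constant. The proof uses no amenable actions, resolutions or countability reduction. It also gives the same vanishing for all groups with commuting conjugates.

## 1. Introduction

### Known results

Monod [Mo, Theorems 2 and 3] proved the following.

**Theorem A.** *Let $\Gamma$ be Thompson's group $F$, or the restricted wreath product $G\wr\mathbb Z$ for an arbitrary group $G$. Then $H^n_b(\Gamma,E)=0$ for all $n\ge1$ and all separable dual Banach $\Gamma$-modules $E$.*

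These groups are in general not amenable; for $F$, see [OA, KL]. Monod's proof has five ingredients:

1. Zimmer's amenable actions, and their stability under products, increasing unions and co-amenable extensions.
2. The Burger–Monod theorem [BM] that amenable actions compute bounded cohomology.
3. Ergodicity with Banach coefficients of Bernoulli shifts.
4. For uncountable $G$, a reduction through $\ell^1$-homology, the closed range theorem and the Ryll-Nardzewski theorem.
5. For $F$, the invariance of bounded cohomology under quotients with amenable kernel.

To my knowledge, this is the only method by which Theorem A has been proved. Bogliolo [Bo] extended the method to more general wreath products. Campagnolo, Fournier-Facio, Lodha and Moraschini [CFLM1] built on it to obtain the same vanishing for groups with *commuting cyclic conjugates*.

A group has *commuting conjugates* if each finitely generated subgroup commutes elementwise with one of its conjugates. This condition is strictly weaker than the cyclic one [CFLM2]. It was known to imply the vanishing of stable commutator length (Kotschick [Ko]) and of $H^2_b(\Gamma,\mathbb R)$ (Fournier-Facio and Lodha [FL]).

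### What is new

We prove Theorem A without any of the five ingredients. The tools are Bessel's inequality, dominated convergence, the Riesz representation theorem, weak\* compactness, and an invariant mean on an abelian group.

The argument proves a more general statement. Recall that $A\le\Gamma$ is *co-amenable* if $\Gamma/A$ carries a $\Gamma$-invariant mean. This holds, for example, if $A$ is normal with abelian or soluble quotient.

**Theorem B.** *Let $A$ be a co-amenable subgroup of a group $\Gamma$. Suppose that for every finite $S\subseteq A$ there are $t_1,t_2,\ldots\in\Gamma$ such that $t_iSt_i^{-1}$ and $t_kSt_k^{-1}$ commute elementwise whenever $i\ne k$.*

*Then $H_b^n(\Gamma,E)=0$ for all $n\geq1$ and all separable dual Banach $\Gamma$-modules $E$. More precisely, every invariant bounded $n$-cocycle $c$ has an invariant primitive of norm at most $(n+1)\|c\|$.*

The $t_i$ need not be powers of one element. This yields the following result, which appears to be new even for trivial real coefficients.

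**Corollary C.** *If $\Gamma$ has commuting conjugates, then $H_b^n(\Gamma,E)=0$ for all $n\ge1$ and all separable dual Banach $\Gamma$-modules $E$.*

**Sources of ideas.** The use of independent random lamps comes from Monod's Bernoulli shift. The lemma in Section 2 is a form of the Riemann–Lebesgue lemma, close to the classical fact that operators from $L^1$ to a separable dual are completely continuous (see [DU]). Step 1 below is the classical prism homotopy, and Step 4 is the usual averaging argument for co-amenable subgroups (compare [MP]). Uniform bounds on primitives were used in [FLM, MN, CFLM1]. No result of these papers is assumed.

### Conventions

Groups are discrete, of any cardinality. Banach spaces are real; a complex module can be regarded as a real one. A *dual Banach $\Gamma$-module* is $E=X^*$, where $\Gamma$ acts on the Banach space $X$ by linear isometries and $\langle gv,g\varphi\rangle=\langle v,\varphi\rangle$ for $v\in E$ and $\varphi\in X$.

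An *$n$-cochain* is a bounded map $c:\Gamma^{n+1}\to E$, with the supremum norm. We set
$$
(gc)(x_0,\dots,x_n)=g\,c(g^{-1}x_0,\dots,g^{-1}x_n),
$$
$$
dc(x_0,\dots,x_{n+1})=\sum_{j=0}^{n+1}(-1)^jc(x_0,\dots,\widehat{x_j},\dots,x_{n+1}).
$$
Then $H^\bullet_b(\Gamma,E)$ is the cohomology of the complex of $\Gamma$-invariant cochains.

We give cochains the topology of pointwise weak\* convergence. Closed norm balls are compact by Banach–Alaoglu and Tychonoff. The map $d$ and the action of each $g$ are continuous. We fix a non-principal ultrafilter $\mathcal U$ on $\mathbb N=\{1,2,\dots\}$.

## 2. A distant coordinate has little influence

Let $\Omega$ be a non-empty finite set, and let $\omega=(\omega_1,\omega_2,\dots)$ be a sequence of independent uniform elements of $\Omega$.

**Lemma.** *Let $f_N=f_N(\omega_1,\dots,\omega_N)$, for $N\geq1$, be arbitrary functions with values in a compact Hausdorff space $B$. Let $(\varphi_i)$ be a bounded sequence in $C(B)$ such that each subsequence has a pointwise convergent subsequence. Then for all $a,a'\in\Omega$,*
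$$
\lim_{i\to\infty}\ \lim_{N\to\mathcal U}\Big(\mathbb E[\varphi_i(f_N)\mid\omega_i=a]-\mathbb E[\varphi_i(f_N)\mid\omega_i=a']\Big)=0 .
$$

*Proof.* Put $r_i=|\Omega|\,(1_{\omega_i=a}-1_{\omega_i=a'})$. The difference in parentheses equals $\mathbb E[r_i\,\varphi_i(f_N)]$.

By the Riesz representation theorem, there is a probability measure $P$ on $\Omega^{\mathbb N}\times B$ such that
$$
\int u\,dP=\lim_{N\to\mathcal U}\mathbb E\,[u(\omega,f_N)]\qquad\text{for all continuous }u .
$$
We must therefore show that $\int r_i\varphi_i\,dP\to0$. The $r_i$ are uniformly bounded. They are orthogonal in $L^2(P)$, because they are independent with mean zero.

Any subsequence has a further subsequence along which $\varphi_i$ converges pointwise to a bounded Borel function $\psi$. Along it,
$$
\int r_i\varphi_i\,dP=\int r_i\psi\,dP+\int r_i(\varphi_i-\psi)\,dP\longrightarrow0 ,
$$
by Bessel's inequality for the first term and dominated convergence for the second. ∎

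## 3. Proof of Theorem B

Let $c$ be a $\Gamma$-invariant $n$-cocycle with $n\ge1$ and $\|c\|\le1$.

Choose representatives $\gamma$ for the cosets $A\gamma$, with $e$ representing $A$. Then $\pi(a\gamma)=a$ defines an $A$-equivariant retraction $\pi:\Gamma\to A$. We apply $\pi$ to tuples coordinatewise.

Let $K$ be the set of $n$-cochains $c'$ such that

- $c'=c+db$ for some $A$-invariant $b$ with $\|b\|\le n$;
- $\|c'\|\le 1$ and $c'=c'\circ\pi$.

The first condition defines a continuous image of a compact set, and the second is closed. Hence $K$ is compact. We shall show that $K$ contains a constant.

### Step 1. Averages of $c$ lie in $K$

Extend $c$ multilinearly to tuples of finitely supported probability measures on $\Gamma$, identifying group elements with point masses. Thus $c(\mu_0,\dots,\mu_n)$ is the expectation of $c$ at independent arguments with laws $\mu_j$. The cocycle identity, the invariance and the norm bound all pass to this extension.

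For a finitely supported probability measure $\mu$ on $\Gamma$, write $y_j=\pi(x_j)\mu$ and define
$$
c_\mu(x_0,\dots,x_n)=c(y_0,\dots,y_n),
$$
$$
b_\mu(x_0,\dots,x_{n-1})=\sum_{j=0}^{n-1}(-1)^j\,c(x_0,\dots,x_j,y_j,\dots,y_{n-1}).
$$
Then $b_\mu$ is $A$-invariant and $\|b_\mu\|\le n$. Now expand
$$
0=\sum_{j=0}^n(-1)^j\,dc(x_0,\dots,x_j,y_j,\dots,y_n).
$$
The terms omitting $x_j$ or $y_j$ from the $j$-th summand telescope to $c_\mu-c$. The remaining terms sum to $-db_\mu$. Therefore $c_\mu=c+db_\mu$, and so $c_\mu\in K$.

### Step 2. For each finite $S\subseteq A$, some element of $K$ is constant on $S^{n+1}$

Assume $S\neq\varnothing$, take the $t_i$ given by the hypothesis, and write $s^{(i)}=t_ist_i^{-1}$.

Let $\omega_{k,j}$, for $k\ge1$ and $0\le j\le n$, be independent uniform elements of $S$. The rows $\omega_k=(\omega_{k,0},\dots,\omega_{k,n})$ are then independent and uniform in $\Omega=S^{n+1}$. Put
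$$
f_N=c\Big(\prod_{k\le N}\omega_{k,0}^{(k)},\ \dots,\ \prod_{k\le N}\omega_{k,n}^{(k)}\Big).
$$
This takes values in the unit ball $B$ of $E$, which is weak\* compact.

For $i\le N$, the $n+1$ random elements
$$
t_i^{-1}\prod_{k\le N,\ k\ne i}\omega_{k,j}^{(k)}\qquad(j=0,\dots,n)
$$
are independent of each other and of $\omega_i$. They have a common law $\mu=\mu(i,N)$. Write $c_{i,N}=c_{\mu(i,N)}\in K$.

Since the conjugates commute, we can move the $i$-th factor to the front of each product in $f_N$. Hence, for $a=(a_0,\dots,a_n)\in S^{n+1}$,
$$
\mathbb E[f_N\mid\omega_i=a]=c(t_ia_0\mu,\dots,t_ia_n\mu)=t_i\,c_{i,N}(a).\tag{1}
$$
Fix $\varphi\in X$ and define $\varphi_i\in C(B)$ by $\varphi_i(v)=\langle v,t_i\varphi\rangle$. Then (1) gives
$$
\langle c_{i,N}(a),\varphi\rangle=\mathbb E[\varphi_i(f_N)\mid\omega_i=a].\tag{2}
$$

The $\varphi_i$ are uniformly bounded and uniformly Lipschitz for the norm. As $E$ is separable, a diagonal argument on a countable norm-dense subset of $B$ shows that each subsequence has a pointwise convergent subsequence. So the Lemma applies. Together with (2), it shows that
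$$
c_S=\lim_{i\to\mathcal U}\ \lim_{N\to\mathcal U}c_{i,N}\ \in K
$$
satisfies $\langle c_S(a)-c_S(a'),\varphi\rangle=0$ for all $a,a'\in S^{n+1}$. Since $\varphi$ was arbitrary, $c_S$ is constant on $S^{n+1}$.

### Step 3. An $A$-invariant primitive

By Step 2, the closed sets $\{c'\in K: c'\text{ is constant on }S^{n+1}\}$ have the finite intersection property. So some $c'=c+db\in K$ is constant on $A^{n+1}$. Since $c'=c'\circ\pi$, it is constant everywhere. Its value $v$ has norm at most $1$, and is $A$-fixed because $c'$ is $A$-invariant.

Let $b'$ be the constant $(n-1)$-cochain with value $v$. The identity $dc'(e,x_0,\dots,x_n)=0$ says that $c'=db'$. Thus $c=d\beta$, where $\beta=b'-b$ is $A$-invariant and $\|\beta\|\le n+1$.

### Step 4. A $\Gamma$-invariant primitive

The cochain $g\beta$ depends only on the coset $gA$, and $d(g\beta)=gc=c$. Let $m$ be an invariant mean on $\Gamma/A$, and define $\bar\beta$ by
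$$
\langle\bar\beta(x),\varphi\rangle=m\big(gA\mapsto\langle(g\beta)(x),\varphi\rangle\big)\qquad(x\in\Gamma^n,\ \varphi\in X).
$$
Then $\bar\beta$ is $\Gamma$-invariant, $\|\bar\beta\|\le n+1$ and $d\bar\beta=c$. ∎

## 4. Proofs of Theorem A and Corollary C

In each case we check the hypothesis of Theorem B.

**Wreath products.** Let $\Gamma=G\wr\mathbb Z$, let $t$ generate $\mathbb Z$, and let $A=\bigoplus_{\mathbb Z}G$. Then $A$ is normal with abelian quotient. A finite set $S\subseteq A$ is supported on the coordinates in some interval $[-\ell,\ell]$. For $t_i=t^{(2\ell+1)i}$, the conjugates $t_iSt_i^{-1}$ have disjoint supports, so they commute.

**Thompson's group.** View $F$ as the group of piecewise affine homeomorphisms of $[0,1]$ with finitely many dyadic breakpoints and slopes in $2^{\mathbb Z}$. Let $A$ be the kernel of the homomorphism $F\to\mathbb Z^2$ given by the slopes at $0$ and $1$. A finite set $S\subseteq A$ is supported in some interval $[p,q]\subset(0,1)$.

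Let $g\in F$ be the piecewise affine map through the points $(0,0)$, $(\frac14,\frac12)$, $(\frac12,\frac34)$ and $(1,1)$. Since $g(x)>x$ on $(0,1)$, some power $t$ of $g$ satisfies $t(p)>q$. The intervals $t^i[p,q]$ are then pairwise disjoint, so we may take $t_i=t^i$. This proves Theorem A. ∎

**Commuting conjugates.** Take $A=\Gamma$, let $S$ be finite, and put $t_1=e$. Given $t_1,\dots,t_k$, let $H$ be generated by the sets $t_iSt_i^{-1}$ for $i\le k$. Choose $t_{k+1}$ so that $t_{k+1}Ht_{k+1}^{-1}$ commutes with $H$. Since $S\subseteq H$, the set $t_{k+1}St_{k+1}^{-1}$ commutes with all the earlier conjugates. This proves Corollary C. ∎

## 5. Complements

**Monod's other criteria.** Theorem 4 of [Mo] assumes a co-amenable subgroup $G_0\le\Gamma$ whose conjugates by the powers of some $g$ commute pairwise. This is Theorem B with $A=G_0$ and $t_i=g^i$.

Corollary 5 of [Mo] replaces co-amenability of $G_0$ by another assumption: each finite subset $S$ of a fixed derived subgroup $\Gamma^{(k)}$, $k\geq 0$, has a conjugate $uSu^{-1}\subseteq G_0$. Here take $A=\Gamma^{(k)}$ and $t_i=g^iu$. Corollary 6 of [Mo] is a special case of that corollary.

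**Trivial coefficients.** For $E=\mathbb R$, the Lemma can be replaced by one use of Cauchy–Schwarz. The set $K$ is convex, so it contains $\bar c_N=\frac1N\sum_{i\le N}c_{i,N}$. With $r_i$ as in Section 2, identity (1) gives
$$
|\bar c_N(a)-\bar c_N(a')|=\Big|\mathbb E\Big[f_N\cdot\frac1N\sum_{i\le N}r_i\Big]\Big|\le\sqrt{\frac{2|S|^{n+1}}{N}}\qquad(a,a'\in S^{n+1}).
$$
Any cluster point of $(\bar c_N)$ is therefore constant on $S^{n+1}$.

**More coefficients.** Separability was used only to extract subsequences in Step 2. Call $\varphi\in X$ *good* if every sequence in the orbit $\Gamma\varphi$ has a subsequence converging pointwise on $E$. The same proof gives Theorems A and B and Corollary C whenever the good vectors separate the points of $E$. This covers two further classes.

- *Duals of spaces not containing $\ell^1$.* Rosenthal's theorem [Ro] says that if $X$ has no subspace isomorphic to $\ell^1$, then every bounded sequence in $X$ has a weakly Cauchy subsequence. So every vector is good.
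- *Semi-separable modules.* Here there is a bounded equivariant map $J:Y\to X$ of Banach $\Gamma$-modules with $Y^*$ separable and $J^*$ injective. The vectors in $J(Y)$ are good and separate the points of $E$.

Some restriction is necessary. For $X=\ell^1(\mathbb Z)$ and $G$ free of rank two, one has $H^2_b(G\wr\mathbb Z,X^*)\neq0$ [Mo, §4.3].
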